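\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathcal R}
\newcommand{\M}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand\Sp{\operatorname{Sp}}
\newcommand\GSp{\operatorname{GSp}}
\newcommand\GL{\operatorname{GL}}
\newcommand\SL{\operatorname{SL}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\Aut{\operatorname{Aut}}

\begin{document}
\title{Lifting Chern classes by means of $p$-torsion points}
\author{Claude}
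\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of van der Geer and Looijenga says that over $\FF_p$ the morphism from $\A_g$ to the stack of zips extends to the minimal compactification $\A_g^*$, and that this embeds the Chow ring of the stack of zips in the bivariant Chow ring of $\A_g^*\otimes\FF_p$. We give a short proof that uses neither logarithmic de Rham cohomology nor Ekedahl-Oort strata. It rests on one fact: once the $p$-torsion points of the universal abelian variety have been adjoined, its $p$-kernel near a boundary point is that of an abelian scheme which does not degenerate. We also make the first assertion precise. The morphism extends when $\A_g^*\otimes\FF_p$ is given a suitable stack structure with finite stabilizers, but it does not extend to the underlying scheme.
\end{abstract}

\maketitle

\section{Introduction and statement of the result}

Let $\A_g$ be the moduli stack of principally polarized abelian varieties of dimension $g\ge 2$ and let $\EE$ be its Hodge bundle. The sections of the powers of $\det\EE$ define a projective scheme $\A_g^*$ over $\ZZ$, the minimal compactification. The bundle $\EE$ does not extend to $\A_g^*$, but one can ask whether its Chern classes $\lambda_i$ do. Over $\CC$, Charney and Lee \cite{ChL} lifted them to the cohomology of $\A_g^*$ in a stable range, and Goresky and Pardon \cite{GP} found canonical lifts with complex coefficients. Looijenga \cite{Lo} showed that the latter need not be rational.

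In characteristic $p$ the first de Rham cohomology of an abelian variety is a \emph{zip} in the sense of Moonen and Wedhorn \cite{MW}. Symplectic zips of rank $2g$ are classified by a quotient stack $[E\backslash G]$, where $G=\Sp_{2g}\otimes\FF_p$ and $E=E_{\mathcal Z}$ is the zip group of Pink, Wedhorn and Ziegler \cite{PWZ}. So there is a morphism
\[
\zeta\colon \A_g\otimes\FF_p\to[E\backslash G].
\]
We write $\check\R_g$ for the rational Chow ring of its target. Van der Geer and Looijenga \cite[Thm.~1.1]{GL} lift the classes $\lambda_i$ by extending $\zeta$ over the boundary. The purpose of this note is to give a simpler proof of their theorem, in the following form.

\begin{theorem}\label{thm:main}
The minimal compactification $\A_g^*\otimes\FF_p$ has a stack structure $\M$ to which $\zeta$ extends naturally, and the extension $\eta\colon\M\to[E\backslash G]$ induces an embedding of rings
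\[
\eta^*\colon\check\R_g\hookrightarrow A^\bullet_\QQ(\M)=A^\bullet_\QQ(\A_g^*\otimes\FF_p).
\]
\end{theorem}

Here $A^\bullet_\QQ$ denotes the bivariant (operational) Chow ring \cite[Ch.~17]{Fu} with rational coefficients. By a \emph{stack structure} we mean a normal proper Artin stack $\M$ over $\FF_p$ with finite stabilizers, containing $\A_g\otimes\FF_p$ as a dense open substack, such that the natural map from $\A_g\otimes\FF_p$ to $\A_g^*\otimes\FF_p$ extends to a morphism on $\M$ which is bijective on geometric points. The equality of the two Chow rings is part of the assertion.

\begin{remark}
The statement in \cite{GL} does not specify a stack structure. What is verified there is that the isomorphism type of the zip is constant on the fibres of the map from a toroidal compactification to $\A_g^*\otimes\FF_p$, and this defines the extension on points. To obtain a morphism one has to allow stabilizers at the boundary. Read as an assertion about the \emph{scheme} $\A_g^*\otimes\FF_p$, the extension statement is false, even after adding a level structure prime to $p$; we prove this in Remark~\ref{rem:scheme}. The assertion about the Chow ring of that scheme needs no amendment, and our classes are those of \cite{GL} (Remark~\ref{rem:same}).
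\end{remark}

The argument in \cite{GL} puts a zip structure on the logarithmic de Rham cohomology of a compactified universal family. It describes this zip at the boundary by means of universal vector extensions, and then appeals to the classification of zips and to the transversality and the cycle classes of the Ekedahl-Oort strata. We need none of these steps. The zip of an abelian scheme $A$ is governed by $A[p]$. Near a boundary point, $A[p]$ is built up from a multiplicative group, the $p$-kernel of the abelian part and an \'etale group. Adjoining the $p$-torsion points splits off the first and the last piece, so that the zip extends to a finite cover of $\A_g^*\otimes\FF_p$. The theorem then follows by commutative algebra and the ampleness of $\det\EE$.

This filtration of $A[p]$ goes back to Grothendieck \cite[Exp.~IX]{SGA7}. It underlies the work of Boxer \cite{Bo} and Lan-Stroh \cite{LS} on strata at the boundary, and splittings of it occur in the compactified Igusa varieties of Caraiani and Scholze \cite{CS}. The idea that level structure at $p$ lets the Hodge bundle descend to the minimal compactification is found, in the perfectoid setting, in Scholze's work \cite{Sch}. Esnault and Harris \cite{EH} used it to lift $\ell$-adic Chern classes. The deduction of injectivity from ampleness is due to van der Geer \cite{vdG}; see also Wedhorn-Ziegler \cite{WZ}.

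\section{The minimal compactification in characteristic $p$}

\subsection{Review of the compactifications}
Fix an integer $n\ge3$ prime to $p$ and put $k=\FF_p(\mu_n)$. Let $X$ be the moduli scheme over $k$ of principally polarized abelian varieties of dimension $g$ with a symplectic level $n$ structure, and let $A\to X$ be the universal abelian scheme. Then $X$ is a smooth variety of dimension $d=g(g+1)/2$. We have $\A_g\otimes\FF_p=[\Delta\backslash X]$, where $\Delta\subset\GSp_{2g}(\ZZ/n)$ consists of the similitudes whose multiplier is a power of $p$.

We use two standard facts from the theory of Faltings and Chai \cite[IV.6.7 and V.2]{FC}; see also \cite[\S7.2.4]{La} and \cite[\S2.1]{LS}.

\begin{enumerate}
\item[(a)] The minimal compactification $X^*$ of $X$ is a normal projective variety, to which $\det\EE$ extends as an ample line bundle $\omega$. The map $X^*\to\A_g^*\otimes\FF_p$ is finite and surjective, and its geometric fibres are the $\Delta$-orbits. The boundary of $X^*$ has codimension $g$. Each of its strata $Z$ is a moduli space like $X$, of some genus $g-r$.

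\item[(b)] There is a smooth projective toroidal compactification $\tilde X$, to which $A$ extends as a semi-abelian scheme $\cG$, with a morphism $q\colon\tilde X\to X^*$ that is an isomorphism over $X$. The map $q^{-1}(Z)_{\mathrm{red}}\to Z$ extends to the formal completion of $\tilde X$ along $q^{-1}(Z)$. On this completion, $\cG$ is an extension of the pull-back of the universal abelian scheme over $Z$ by a torus of rank $r$ (the Raynaud extension).
\end{enumerate}

On a normal noetherian scheme, sections of a vector bundle extend uniquely across a closed subset of codimension $\ge2$. Hence so do isomorphisms between vector bundles. We call this the \emph{Hartogs property}.

\subsection{The stack of zips and its Chow ring}
A \emph{zip} over an $\FF_p$-scheme $S$ consists of a symplectic vector bundle $H$ of rank $2g$, two Lagrangian subbundles $C$ and $D$, and an isomorphism $\varphi\colon(H/C)^{(p)}\to D$. To give a zip is to give a morphism $S\to[E\backslash G]$, that is, an $E$-torsor over $S$ with an equivariant map to $G$ \cite{PWZ}. About the group $E$ we only need to know that it is smooth, connected and affine.

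The zip of a principally polarized abelian scheme $A/S$ has $H=H^1_{\mathrm{dR}}(A/S)$ and $C=\EE$. The Frobenius operator $F\colon H^{(p)}\to H$ has kernel $C^{(p)}$ and image $D$, and it induces $\varphi$. So if $S$ is reduced, the pair $(H,F)$ determines $C$, $D$ and $\varphi$. We quote three more results.

\begin{enumerate}
\item[(c)] The pair $(H,F)$ depends only on the finite flat group scheme $A[p]$. It is the value on $S$ of the Dieudonn\'e crystal of $A[p]$ \cite[2.5.6 and \S3.3]{BBM}.

\item[(d)] The ring $\check\R_g$ is generated by the classes $u_i=c_i(C)$, with defining relation $(1+u_1+\cdots+u_g)(1-u_1+\cdots+(-1)^gu_g)=1$ \cite[Thm.~2.4.4]{Br}. It is thus the cohomology ring of the Lagrangian Grassmannian, which has dimension $d$. By Poincar\'e duality, every nonzero homogeneous ideal of $\check\R_g$ contains $u_1^d$.

\item[(e)] Let a linear algebraic group $\Gamma$ act properly on a scheme $V$ of finite type over a field of any characteristic. Let $V\to W$ be an invariant, universally submersive morphism whose geometric fibres are the orbits. Then pull-back identifies $A^\bullet_\QQ(W)$ with the equivariant operational ring $A^\bullet_\QQ([\Gamma\backslash V])$ \cite[Thm.~4]{EG}.
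\end{enumerate}

\subsection{Degenerations of the $p$-kernel}
Let $K$ be the function field of $X$ and let $L\subset\bar K$ be the field of definition of the points of $A[p](\bar K)$. It is a finite normal extension of $K$; we do not assume that it is separable. Let $Y$ be the normalization of $X^*$ in $L$ and let $j\colon U\hookrightarrow Y$ be the preimage of $X$. Then $Y$ is finite over $X^*$, the complement of $U$ has codimension $g\ge2$, and $\Aut(L/K)$ acts transitively on each geometric fibre of $Y\to X^*$.

\begin{lemma}\label{lem:split}
Let $R$ be the completed local ring of $Y\otimes_k\bar k$ at a closed point lying over a stratum $Z$ of genus $g-r$, and let $U_R\subset\Spec R$ be the preimage of $U$. There is an abelian scheme $B$ over $R$ such that
\[
A[p]\cong B[p]\times(\mu_p\times\ZZ/p)^r\quad\text{over }U_R.
\]
\end{lemma}

\begin{proof}
We first construct the filtration. Let $R_0$ be the completed local ring of $X^*\otimes_k\bar k$ at the image point and let $x\in Z$ be the point below it. Put $S=\tilde X\times_{X^*}\Spec R_0$, and denote by $S_m$ the infinitesimal neighbourhoods of its closed fibre. By (b) we have compatible morphisms $S_m\to Z$ with image $\{x\}$. They amount to a homomorphism
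\[
\cO_{Z,x}\to\varprojlim H^0(S_m,\cO_{S_m})=R_0,
\]
where the equality follows from $q_*\cO_{\tilde X}=\cO_{X^*}$ and the theorem on formal functions. This defines an abelian scheme $B$ over $R_0$. Over $S_m$, compatibly in $m$, the group $\cG$ is an extension of $B$ by a torus $T_m$ of rank $r$. Hence $\cG[p]$ is over $S_m$ a finite flat extension of $B[p]$ by $T_m[p]$. By Grothendieck's existence theorem \cite[5.1.4, 5.4.1]{EGA}, these extensions come from an exact sequence
\[
0\to M\to N\to B[p]\to0
\]
of finite flat group schemes over $S$, together with a homomorphism $\iota\colon N\to\cG[p]$ that is an isomorphism over every $S_m$. Near the closed fibre the Cartier dual $M^\vee$ is \'etale of order $p^r$, and $\iota$ is \'etale with trivial kernel. Since $S$ and $N$ are proper over the local ring $R_0$, this holds everywhere. So $N$ is an open subgroup of $\cG[p]$ of order $p^{2g-r}$. Pulling back along $U_R\to S$, we obtain subgroups
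\[
M\subset N\subset A[p]
\]
with $N/M=B[p]$ and with $M^\vee$ and $A[p]/N$ \'etale of order $p^r$.

We now split this filtration. Let $A[p]\to Q$ be any epimorphism onto a finite \'etale group scheme over $U_R$. By the choice of $L$, all geometric points of the generic fibre of $A[p]$ are rational. They extend to sections, because $A[p]$ is finite over the normal integral scheme $U_R$. Thus $A[p](U_R)$ maps onto the geometric generic fibre of $Q$. This is a surjection of $\FF_p$-vector spaces, so it has a linear section. The section defines a homomorphism from a constant group scheme to $A[p]$. Its composite with $A[p]\to Q$ is an isomorphism at the generic point, and hence everywhere, as both groups are finite \'etale. So $Q$ is constant and the epimorphism splits.

For $Q=A[p]/N$ this gives $A[p]\cong N\times(\ZZ/p)^r$. For the epimorphism $A[p]\cong A[p]^\vee\to M^\vee$ it shows, after dualizing, that $M\cong\mu_p^r$ and that there is a retraction $A[p]\to M$. Restricting this retraction to $N$ gives $N\cong B[p]\times\mu_p^r$.
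\end{proof}

\subsection{Extension of the zip across the boundary}

\begin{lemma}\label{lem:extend}
The zip $(H,C,D,\varphi)$ of $A$ over $U$ extends to a zip over $Y$.
\end{lemma}

\begin{proof}
Since $Y$ is normal and $Y\setminus U$ has codimension $\ge 2$, the sheaves $j_*H$, $j_*C$ and $j_*D$ are coherent. We claim that the first is a vector bundle and that the other two are subbundles. As $j_*$ commutes with flat base change, we may check this over the normal rings $R$ of Lemma~\ref{lem:split}.

Choose an ordinary elliptic curve $A_0$ over $\bar k$, so that $A_0[p]\cong\mu_p\times\ZZ/p$. Then $A'=B\times A_0^r$ is an abelian scheme over all of $\Spec R$, and $A[p]\cong A'[p]$ over $U_R$. By (c), the triple $(H,C,D)$ is isomorphic over $U_R$ to the corresponding triple of $A'$. By the Hartogs property its direct image is the triple of $A'$, which proves the claim.

The Hartogs property also extends the isomorphism $\varphi$ and the isomorphism $H\cong H^\vee$ given by the symplectic form. The extended form is alternating and vanishes on $j_*C$ and on $j_*D$, because this is so over $U$.
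\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The zip of $A$ is given by an $E$-torsor $P\to X$ and an equivariant map $f\colon P\to G$. Since it comes from $[\Delta\backslash X]$, the group $\Delta$ acts on $P$, commuting with $E$ and leaving $f$ invariant. Let $\pi\colon P\to X^*$ be the projection and put
\[
P^*=\Spec_{X^*}(\pi_*\cO_P),\qquad \M=[(E\times\Delta)\backslash P^*].
\]
The scheme $P^*$ is normal and integral, and its part over $X$ is $P$. So $\A_g\otimes\FF_p$ is a dense open substack of $\M$. Because $G$ is affine, $f$ extends uniquely to $P^*$, and this extension defines $\eta\colon\M\to[E\backslash G]$.

To see that $\M$ is a stack structure on $\A_g^*\otimes\FF_p$, let $P_Y\to Y$ be the $E$-torsor of the zip of Lemma~\ref{lem:extend}. It is a normal variety, affine over $X^*$. Over a nonempty affine open subset $W\subset X^*$ write $P^*=\Spec\cB$ and $P_Y=\Spec\cB'$. Then $\cB$ is the ring of functions on $\pi^{-1}(W)$, and by the Hartogs property $\cB'$ is the ring of functions on its finite cover $\pi^{-1}(W)\times_XU$. As $P$ is normal, the minimal polynomial of an element of $\cB'$ over the function field of $P$ has its coefficients in $\cB$. So the finitely generated algebra $\cB'$ is finite over its subring $\cB$, and $\cB$ is finitely generated by the Artin-Tate lemma. Thus $P^*$ is of finite type and we have a finite, surjective, $E$-equivariant morphism
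\[
P_Y\to P^*.
\]
It is invariant under $\Aut(L/K)$, which acts on $\cB'$ through its action on $U$.

This morphism gives us the three hypotheses of (e).
\begin{itemize}
\item The group $E$ acts properly on the torsor $P_Y$, so $E\times P_Y\to P^*\times P^*$ is proper. That map factors through the surjection $E\times P_Y\to E\times P^*$. Hence $E$ acts properly on $P^*$, and so does $E\times\Delta$.
\item The geometric fibres of $P_Y\to X^*$ are orbits of $E\times\Aut(L/K)$, so those of $P^*\to X^*$ are orbits of $E$. By (a), those of $P^*\to\A_g^*\otimes\FF_p$ are orbits of $E\times\Delta$.
\item The map $P_Y\to\A_g^*\otimes\FF_p$ is a torsor followed by a finite surjection, so it is universally submersive. The same then holds for $P^*\to\A_g^*\otimes\FF_p$.
\end{itemize}
In particular $\M$ is separated with finite stabilizers and has the same geometric points as $\A_g^*\otimes\FF_p$. It is proper, because the projective variety $Y=[E\backslash P_Y]$ maps onto it. By (e) we have $A^\bullet_\QQ(\M)=A^\bullet_\QQ(\A_g^*\otimes\FF_p)$.

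Finally, the composite $Y\to\M\to[E\backslash G]$ classifies the zip of Lemma~\ref{lem:extend}, so $\eta^*u_1$ pulls back to $c_1(\det j_*C)$ on $Y$. By the Hartogs property $\det j_*C$ is the pull-back of $\omega$, and it is therefore ample. As $\dim Y=d$, it follows that $\eta^*(u_1^d)\ne0$. By (d) the kernel of $\eta^*$ is zero.
\end{proof}

The two remarks below justify what was said in the introduction. They are not used in the proof.

\begin{remark}\label{rem:same}
The class $\eta^*u_i$ pulls back to the $i$th Chern class of the Hodge bundle of $\cG$ on $\tilde X$. To see this, let $\tilde Y$ be the normalization of $\tilde X$ in $L$. The splitting $N\cong B[p]\times\mu_p^r$ over $U_R$ is given by sections of the finite scheme $N^\vee$, so it extends to the normal scheme $\tilde Y\times_Y\Spec R$. Since $N$ is open in $\cG[p]$, its cotangent space along the zero section is the Hodge bundle of $\cG$. So the isomorphism over $U_R$ between the Hodge bundles of $\cG$ and of $B\times A_0^r$ extends to that scheme. This shows that $j_*C$ and the Hodge bundle of $\cG$ have the same pull-back to $\tilde Y$.

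Pull-back along a proper surjection is injective on $A^\bullet_\QQ$. This proves our assertion, and shows that it characterizes $\eta^*u_i$. So although $\M$ is defined with the help of the level $n$, the embedding $\check\R_g\hookrightarrow A^\bullet_\QQ(\A_g^*\otimes\FF_p)$ does not depend on $n$, and it is the one considered in \cite{GL}.
\end{remark}

\begin{remark}\label{rem:scheme}
The morphism $\zeta$ does not extend to $X^*$, and hence neither to $[\Delta\backslash X^*]$ nor to the scheme $\A_g^*\otimes\FF_p$. The obstruction is the one familiar from characteristic zero. An extension would prolong $\EE$ to a vector bundle $\EE'$ on $X^*$, with determinant $\omega$ by the Hartogs property. For large $m$ there would be sections $f_1,\dots,f_g$ of $\EE'\otimes\omega^m$ that form a basis at a given zero-dimensional cusp. The scalar modular form $f_1\wedge\dots\wedge f_g$ would then have a nonzero constant Fourier coefficient at that cusp.

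By the Koecher principle \cite[Thm.~2.3]{La2}, each $f_i$ is regular on $\tilde X$, so that its Fourier coefficients $a_i(T)\in k^g$ are indexed by positive semidefinite matrices $T$. The constant coefficient of the wedge product is therefore $a_1(0)\wedge\dots\wedge a_g(0)$. But $a_i(0)$ is fixed by the principal congruence subgroup of level $n$ in $\SL_g(\ZZ)$, which contains the elementary matrices with off-diagonal entry $n$. Since $g\ge2$ and $p\nmid n$, this forces $a_i(0)=0$, a contradiction.
\end{remark}

\end{document}
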